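# A short proof of symmetry breaking for membranes spanning a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmer and Pámpano proved that non-axially symmetric solutions of the reduced membrane equation bifurcate from a convex, axially symmetric disc that is tangent to the plane of its boundary circle. We give a short, self-contained proof of their theorem, including local uniqueness. One sum-of-squares identity gives both nondegeneracy conditions on the axially symmetric mode. A flux formula turns the bifurcation equation into an explicit integral over the boundary circle.

## 1. Introduction

Consider an oriented surface in $\mathbb R^3$, with coordinates $(x,y,z)$, that does not meet the plane $z=0$. Let $\nu$ be its unit normal and $H$ its mean curvature, with the sign fixed by $\Delta X=2H\nu$. Put
$$\xi=H+\frac{\nu_3}{z}.$$
The *reduced membrane equation* $\xi=-c$ was introduced by Palmer and Pámpano [6]. They showed that its solutions satisfy the fourth order Euler–Lagrange equation of the Helfrich energy $\int(H+c)^2\,dA$.

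Throughout, $\Sigma_0$ is a smooth, compact, embedded disc with inclusion $X_0$, such that:

- $\Sigma_0$ is symmetric about the $z$-axis, convex with outward normal $\nu$, and not flat;
- $\xi\equiv-c$ on $\Sigma_0$ for a constant $c$;
- the tangent plane is horizontal along the boundary circle $C$.

Fix an integer $k\ge2$ and $0<\alpha<1$, and set
$$E=\{u\in C^{k,\alpha}(\Sigma_0):u|_C=0\},\qquad F=C^{k-2,\alpha}(\Sigma_0).$$
A function is *radial* if it is invariant under rotations about the $z$-axis.

**Theorem** (Palmer–Pámpano [7]).

**(a)** *There is a smooth curve of radial functions $\phi(t)\in E$, defined for $t$ near $0$, such that $\phi(0)=0$ and $X(t)=X_0+\phi(t)\nu$ satisfies $\xi\equiv-(c+t)$.*

**(b)** *For $s$ near $0$ there are a smooth function $\tau(s)$ with $\tau(0)=0$ and a smooth family of surfaces*
$$Y(s)=X_0+\big(\phi(\tau(s))+s\nu_1+O(s^2)\big)\nu$$
*with boundary $C$ and $\xi\equiv-(c+\tau(s))$. The remainder is measured in $E$. For $s\neq0$, $Y(s)$ is not axially symmetric.*

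**(c)** *Every surface with boundary $C$ and constant $\xi$ that is sufficiently $C^{k,\alpha}$-close to $\Sigma_0$ is, up to a rotation, one of the surfaces $X(t)$ or $Y(s)$.*

Parts (b) and (c) with $k=2$ are the main result of [7], Theorem 4.2. Part (a) is its Theorem 3.1, to which the main result refers. Those two statements print $\xi$ with the opposite sign; we follow the sign used in their proofs. Flat discs, on which $\nu_1\equiv0$, are excluded in [7] by requiring the apex to lie below $z=-1/c$. The existence of discs $\Sigma_0$ is a separate result [7, §2] and is not needed here.

### The known proof

The proof in [7] is the only one I know; later work [5, 8] refers to it. It has four stages.

1. It constructs a radial Jacobi field and studies its zeros, using eigenvalue arguments, Sturm comparison and Green's identity. Separation of variables then gives the kernel of the linearization (Lemmas 3.1–3.3).
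2. It constructs the branch $X(t)$ (Theorem 3.1).
3. A second study of the zeros shows that the contact angle has nonzero derivative along this branch (Lemma 4.1).
4. It applies the Crandall–Rabinowitz theorem [1] in a space of mirror-symmetric functions. Transversality is checked by differentiating the linearized operator along $X(t)$.

### What is new

The theorem is that of [7]. The contribution here is the proof, which has two new steps.

- **One identity replaces both studies of zeros.** The sum of squares (5) shows that every nonzero radial Jacobi field $\psi$ has $\psi\,\partial_n\psi>0$ on $C$, where $n$ is the outward conormal. This gives radial nondegeneracy and the change of contact angle together. No existence lemma for Jacobi fields is needed.
- **The bifurcation equation is explicit.** It is the boundary integral (8), and transversality follows from $(1+p^2)^{-1/2}=1-p^2/2+O(p^4)$. We use no bifurcation theorem, and we linearize the equation only at $\Sigma_0$.

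Both branches come from a single local inverse map, defined without any symmetry restriction. This also proves (c) for surfaces not assumed to have a mirror symmetry, a case not spelled out in [7].

Several ingredients are known. The identities (1) and the comparison with $\nu_1$ for higher Fourier modes are in [7]. Comparing profiles at equal inclination angle is a familiar device for capillary drops; see Finn [2]. Our flux formula is a weighted form of Kusner's balancing formula for constant mean curvature surfaces, and balancing is used to handle translational obstructions in Kapouleas's constructions [4]. Step 1 below is a Lyapunov–Schmidt reduction, and the division by $s$ in Step 3 is the device underlying [1].

### Tools

Besides calculus in Banach spaces and Stokes' theorem, we use two textbook facts about an operator $A=\Delta+B\cdot\nabla+U$ with smooth coefficients on $\Sigma_0$ [3, §3.2 and Chapter 6]. Neither requires a sign condition on $U$.

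- **Hopf's lemma.** Let $v$ be smooth, with $Av=0$, $v\ge0$ and $v\not\equiv0$ in a connected open set $D$. If $v$ vanishes at a point near which $\partial D$ is smooth, then its normal derivative there is nonzero.
- **Schauder theory.** The operator $A:E\to F$ is Fredholm of index zero.

## 2. Notation and linearization

Reflection in $z=0$ preserves $\xi$, so we may assume that $\nu$ points upward at the pole of $\Sigma_0$. Let $\sigma\in[0,\ell]$ be arc length from the pole along a meridian, and let a prime denote $\partial_\sigma$. Write
$$X_0=(r\cos\theta,\ r\sin\theta,\ z),\qquad \nu=(\sin\omega\cos\theta,\ \sin\omega\sin\theta,\ \cos\omega),$$
where $r'=\cos\omega$ and $z'=-\sin\omega$. The hypotheses give
$$\kappa:=\omega'\ge0,\qquad \omega(0)=0,\qquad\omega(\ell)=\pi,\qquad r(0)=0,\qquad r>0\ \text{ on }(0,\ell].$$

We also have $z<0<c$. This is a standing convention in [7], but it is automatic. Indeed, $\xi=-c$ reads
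$$\kappa+\frac{\sin\omega}{r}=2c+\frac{2\cos\omega}{z},\qquad\text{so}\qquad (r\sin\omega-cr^2)'=\frac{2r\cos^2\omega}{z}.$$
Integration over $[0,\ell]$ shows that $c$ and $-1/z$ have the same sign. This sign is positive because $2c-2/z(\ell)=\kappa(\ell)\ge0$.

Under a normal variation $u\nu$ one has $2\,\delta H=\Delta u+|d\nu|^2u$, $\delta\nu=-\nabla u$ and $\delta z=u\nu_3$. Hence $\delta\xi=\frac12Pu$, where
$$Pu=z^2\operatorname{div}(z^{-2}\nabla u)+Uu,\qquad U=|d\nu|^2-2\nu_3^2/z^2.$$
The operator $P$ is symmetric on $E$ for the inner product of $L^2(z^{-2}dA)$.

Since $\xi$ is constant on $\Sigma_0$, any variation field $V$ gives $\delta\xi=\frac12P(V\cdot\nu)$. Horizontal translations have $\delta\xi=0$, the vertical translation has $\delta\xi=-\nu_3/z^2$, and dilation has $\delta\xi=-\xi=c$. With $q=X_0\cdot\nu$, we get
$$P\nu_1=P\nu_2=0,\qquad P\nu_3=-2\nu_3/z^2,\qquad Pq=2c. \tag{1}$$

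In coordinates, $P=L+r^{-2}\partial_\theta^2$, where $Lf=w^{-1}(wf')'+Uf$ and $w=r/z^2$. Thus (1) gives
$$L\sin\omega=\frac{\sin\omega}{r^2},\qquad L\cos\omega=-\frac{2\cos\omega}{z^2}. \tag{2}$$
The Wronskian $[f,g]=w(fg'-f'g)$ satisfies
$$[f,g]'=w\,(f\,Lg-g\,Lf). \tag{3}$$
In particular, since $[\cos\omega,\sin\omega]=w\kappa$,
$$(w\kappa)'=w\sin\omega\cos\omega\,\Big(\frac1{r^2}+\frac2{z^2}\Big). \tag{4}$$

## 3. The linear problem

We first check that the profile is strictly convex.

**Lemma 1.** *We have $\kappa>0$ on $[0,\ell]$, and hence $\sin\omega>0$ on $(0,\ell)$.*

*Proof.* Apply Hopf's lemma to $\nu_1\ge0$ on the half $x>0$ of $\Sigma_0$, at the two ends of the meridian $\theta=0$. This gives $\kappa(0)>0$ and $\kappa(\ell)>0$. So $w\kappa$ is positive for small $\sigma>0$ and at $\sigma=\ell$. By (4), it is nondecreasing while $\omega\le\pi/2$ and nonincreasing afterwards. It is therefore positive on $(0,\ell]$. ∎

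The next lemma is the key step.

**Lemma 2.** *If $\psi\in C^2[0,\ell]$, $\psi\not\equiv0$ and $L\psi=0$ on $(0,\ell]$, then $\psi(\ell)\psi'(\ell)>0$.*

*Proof.* Put
$$a=\psi\sin\omega+\frac{\psi'}{\kappa}\cos\omega,\qquad b=\psi\cos\omega-\frac{\psi'}{\kappa}\sin\omega,$$
so that $\psi=a\sin\omega+b\cos\omega$. (When the profile moves with normal speed $\psi$, the point with a given normal moves with velocity $(a,b)$.)

We have $w\kappa a=[\cos\omega,\psi]$ and $w\kappa b=[\psi,\sin\omega]$. By (2) and (3),
$$(w\kappa a)'=\frac{2w\psi\cos\omega}{z^2},\qquad (w\kappa b)'=\frac{w\psi\sin\omega}{r^2}.$$
Together with (4), this gives
$$\begin{aligned}(w\kappa ab)'&=a\,(w\kappa b)'+b\,(w\kappa a)'-ab\,(w\kappa)'\\&=\frac{wa\sin\omega}{r^2}\,(\psi-b\cos\omega)+\frac{2wb\cos\omega}{z^2}\,(\psi-a\sin\omega).\end{aligned}$$
That is,
$$(w\kappa ab)'=w\left(\frac{a^2\sin^2\omega}{r^2}+\frac{2b^2\cos^2\omega}{z^2}\right). \tag{5}$$
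The right side is nonnegative, and it is positive at every point of $(0,\ell)$ where $\psi\ne0$. The function $w\kappa ab$ vanishes at $0$ and equals $w\psi\psi'$ at $\ell$. ∎

**Lemma 3.**

**(i)** *The kernel of $P:E\to F$ is $K=\operatorname{span}\{\nu_1,\nu_2\}$.*

**(ii)** *If $h\in E$ is radial and $Ph=-2$, then $h'(\ell)>0$.*

*Proof.* (i) The functions $\nu_1,\nu_2$ vanish on $C$, so they lie in the kernel by (1). Conversely, let $u$ be in the kernel, and let $f(\sigma)$ be its Fourier coefficient of $\cos m\theta$ or $\sin m\theta$. Then $f\in C^2[0,\ell]$, $Lf=m^2f/r^2$ and $f(\ell)=0$.

If $m=0$, Lemma 2 gives $f\equiv0$. If $m\ge1$, then also $f(0)=0$, and $W=[\sin\omega,f]$ satisfies
$$W'=(m^2-1)\,\frac{wf\sin\omega}{r^2}.$$
For $m=1$ we get $W\equiv W(\ell)=0$, so $f$ is a multiple of $\sin\omega$.

For $m\ge2$, suppose $f\not\equiv0$. After a change of sign, $f>0$ on an interval $(\sigma_1,\sigma_2)$ at whose ends it vanishes. At these ends $W=wf'\sin\omega$, so $W(\sigma_1)\ge0\ge W(\sigma_2)$. This contradicts $W'>0$. Hence $u\in K$.

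(ii) From $q=r\sin\omega+z\cos\omega$ we get
$$q(\ell)=-z(\ell)>0,\qquad q'(\ell)=-r(\ell)\kappa(\ell)<0.$$
By (1), $\psi=q+ch$ solves $L\psi=0$, and $\psi(\ell)=q(\ell)>0$. Lemma 2 gives $\psi'(\ell)>0$. Therefore $c\,h'(\ell)=\psi'(\ell)-q'(\ell)>0$. ∎

## 4. Proof of the theorem

### Step 1. A two-parameter family, and part (a)

For small $u\in E$, let $\xi[u]\in F$ be the function $\xi$ of the embedded surface $X_0+u\nu$. It depends smoothly on $u$, being a smooth function of the point and of $u,\nabla u,\nabla^2u$. Let $\Pi$ be the orthogonal projection onto $K$ in $L^2(z^{-2}dA)$, and define
$$G(u)=\xi[u]+c+\Pi u.$$
Then $G(0)=0$, and $DG(0)=\frac12P+\Pi:E\to F$ is Fredholm of index zero.

This operator is injective. If $\frac12Pu+\Pi u=0$, the two terms are orthogonal by the symmetry of $P$, so both vanish. Lemma 3(i) then gives $u=\Pi u=0$.

By the inverse function theorem, $G$ is a diffeomorphism between neighbourhoods of $0$. It commutes with rotations about the $z$-axis and with the reflection $\theta\mapsto-\theta$. We choose the neighbourhoods invariant, so that $G^{-1}$ commutes with them too.

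For small real $s,t$, put
$$u(s,t)=G^{-1}(s\nu_1-t).$$
This function is even in $\theta$, so $\Pi u(s,t)$ is a multiple of $\nu_1$. Hence there is a number $\lambda(s,t)$ with
$$\xi[u(s,t)]+c+t=s\nu_1-\Pi u(s,t)=\lambda(s,t)\,\nu_1. \tag{6}$$

The function $\phi(t)=u(0,t)$ is radial, so $\Pi\phi(t)=0$ and $\lambda(0,t)=0$. **This proves (a).**

Differentiating $\xi[\phi(t)]=-c-t$ shows that the radial function $h=\partial_t\phi(0)\in E$ solves $Ph=-2$. Since also $DG(0)\nu_1=\nu_1$, we have
$$u(s,t)=s\nu_1+th+O(s^2+t^2). \tag{7}$$

### Step 2. The flux formula

Let $S$ be the surface $X_0+u(s,t)\nu$, with unit normal $N$ and outward conormal $n$. On $S$ we have $\Delta x=2HN_1$ and $\nabla x\cdot\nabla z=-N_1N_3$. Therefore
$$\operatorname{div}(z^{-2}\nabla x)=2\xi N_1z^{-2}.$$
Also, because $z$ is constant on $C$,
$$\int_SN_1z^{-2}\,dA=\int_Sz^{-2}\,dy\wedge dz=\oint_Cz^{-1}\,dy=0.$$
The divergence theorem and (6) now give
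$$z(\ell)^{-2}\oint_Cn_1=2\lambda(s,t)\int_S\nu_1N_1z^{-2}\,dA.$$
The last integral is positive for small $(s,t)$, since $N=\nu$ at $(0,0)$.

Let $p(\theta)$ be the value of $\partial_\sigma u(s,t)$ at $\sigma=\ell$. Along $C$ we have $u=0$ and $\omega=\pi$, so
$$\partial_\sigma(X_0+u\nu)=-(\cos\theta,\ \sin\theta,\ p).$$
This vector is orthogonal to $C$, and hence $n_1=-\cos\theta/\sqrt{1+p^2}$. We conclude that $\lambda(s,t)=0$ if and only if
$$\Phi(s,t):=\int_0^{2\pi}\frac{\cos\theta}{\sqrt{1+p^2}}\,d\theta=0. \tag{8}$$

### Step 3. Part (b)

By (7),
$$p=t\,h'(\ell)-s\,\kappa(\ell)\cos\theta+O(s^2+t^2).$$
Insert $(1+p^2)^{-1/2}=1-p^2/2+O(p^4)$ into (8). Since $\cos\theta$ and $\cos^3\theta$ have mean zero,
$$\Phi(s,t)=\pi\kappa(\ell)h'(\ell)\,st+O\big((|s|+|t|)^3\big).$$
The function $\Phi$ is smooth and $\Phi(0,t)=0$. So $\Phi(s,t)=s\,g(s,t)$, with $g$ smooth and
$$g(s,t)=\pi\kappa(\ell)h'(\ell)\,t+O(s^2+t^2).$$
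The coefficient of $t$ is positive by Lemmas 1 and 3(ii). By the implicit function theorem, the zero set of $g$ near the origin is a smooth graph $t=\tau(s)$, with $\tau(s)=O(s^2)$. Thus, near the origin,
$$\lambda(s,t)=0\quad\Longleftrightarrow\quad s=0\ \text{ or }\ t=\tau(s). \tag{9}$$

Set $Y(s)=X_0+u(s,\tau(s))\nu$. This surface has boundary $C$, and $\xi\equiv-(c+\tau(s))$ by (6) and (9). Subtracting (7) at $(0,\tau(s))$ from (7) at $(s,\tau(s))$ gives
$$u(s,\tau(s))=\phi(\tau(s))+s\nu_1+O(s^2).$$
If $Y(s)$ is axially symmetric, its axis is that of $C$. Then $u(s,\tau(s))$ is radial, and so is its image $s\nu_1-\tau(s)$ under $G$. This forces $s=0$. **This proves (b).**

### Step 4. Part (c)

Consider an immersion with boundary $C$ that is $C^{k,\alpha}$-close to $X_0$. Compose it with the nearest-point projection onto a slight smooth extension of $\Sigma_0$. The result is close to the identity and preserves $C$, so it is a diffeomorphism of $\Sigma_0$. After reparametrization, the immersion is therefore $X_0+v\nu$ with $v\in E$ small.

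Suppose that $\xi[v]$ is constant, say $\xi[v]\equiv-(c+t)$. After a rotation about the $z$-axis, we have $\Pi v=s\nu_1$ for some $s$. Both $s$ and $t$ are small, and $G(v)=s\nu_1-t$. Hence $v=u(s,t)$, and $\lambda(s,t)=0$ by (6). By (9), the surface is $X(t)$ or $Y(s)$. **This proves (c).** ∎
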